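\documentclass{amsart}
\usepackage{amssymb,mathrsfs}

\newcommand{\calA}{\mathscr{A}}
\newcommand{\calC}{\mathscr{C}}
\newcommand{\calE}{\mathscr{E}}
\newcommand{\calF}{\mathscr{F}}
\newcommand{\calG}{\mathscr{G}}
\newcommand{\calM}{\mathscr{M}}
\newcommand{\calO}{\mathscr{O}}
\newcommand{\calP}{\mathscr{P}}
\newcommand{\calQ}{\mathscr{Q}}
\newcommand{\calU}{\mathscr{U}}
\newcommand{\calY}{\mathscr{Y}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\As}{As}
\DeclareMathOperator{\Com}{Com}
\DeclareMathOperator{\Lie}{Lie}
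\DeclareMathOperator{\Pois}{Pois}
\DeclareMathOperator{\Nov}{Nov}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\begin{document}

\title{Compatible structures and vector bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\calO$ be an operad whose components form a free associative algebra under composition in the first argument. We prove that free algebras with any number of compatible $\calO$-structures are free $\calO$-algebras, and compute the characters and the bar homology of their operads. This covers Poisson algebras, Novikov algebras, and all unital Hopf operads. We also prove a Poincar\'e--Birkhoff--Witt theorem relating compatible Lie brackets to compatible associative products. For two structures over an arbitrary Koszul operad, we show that freeness implies Koszulness, and that both properties are undecidable.
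\end{abstract}
\maketitle

\section{Introduction}

\subsection{Description of results.}
Several algebra structures of one type on the same vector space are called compatible if all their linear combinations are structures of that type. If the type is given by an operad $\calO$, then $k$ compatible structures are described by an operad $\calO^k$. Dotsenko \cite{D1} computed the components of $\As^2$, showed that free $\As^2$-algebras are free associative algebras, and asked for the general theorem behind this fact. He conjectured that for a Koszul operad $\calO$ the operad $\calO^2$ is Koszul, and that free $\calO^2$-algebras are free $\calO$-algebras. In \cite{D2} he observed that a nilpotent operad violates both statements, and proved both for operads that have a quadratic Gr\"obner basis with left combs as leading terms. Other positive results concern Lie brackets \cite{DK,GDL}, duals of certain set operads \cite{Stro}, and some further quadratic operads \cite{ZGG}. All of them start from a Koszul operad with a well behaved presentation.

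We prove a general theorem whose hypothesis involves neither Koszulness nor a presentation. The space $\bigoplus_n\calO(n)$ is an associative algebra for the product $a\circ_1b$; we call it the \emph{comb algebra} of $\calO$. Theorem~\ref{main} says that if the comb algebra is free, then, for every $k$, free $\calO^k$-algebras are free $\calO$-algebras. It also expresses the characters and the bar homology of $\calO^k$ through those of $\calO$, so that $\calO^k$ is Koszul exactly when $\calO$ is. The hypothesis holds for the operads treated in \cite{D2}, for all unital Hopf operads, for all Nielsen--Schreier varieties, and for the non-Koszul operad of Novikov algebras. For instance, the operad of two compatible Poisson structures (two products and two brackets) is Koszul and has the same characters as $\As^2$.

Our second result connects the two most studied compatible structures. Commutators of compatible associative products are compatible Lie brackets, and we show that every family of compatible Lie brackets embeds into a family of this form. This follows from Theorem~\ref{pbw}, which transfers Poincar\'e--Birkhoff--Witt (PBW) theorems from ordinary structures to compatible ones. The enveloping algebra considered here has $k$ products. It differs from the associative algebra that controls representations of compatible brackets, for which a PBW theorem is known \cite{Kh,Gub}.

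Finally, we return to the conjecture for an arbitrary Koszul operad. Its freeness part is equivalent to an identity of generating functions, and implies its Koszulness part (Theorem~\ref{two}). However, no algorithm decides whether either part holds, even if $\calO$ is given by a finite quadratic Gr\"obner basis (Theorem~\ref{undec}).

\subsection{Machinery.}
As is customary in the theory of integrable systems, we regard compatible structures as one family over a projective space. An $\calO^k$-algebra $A$ is the same as a sheaf of $\calO$-algebras on $\PP^{k-1}$ of the form $A\otimes L$, where $L$ is the tautological line bundle. In the free algebra, the formal products of elements of degree less than $n$ form a vector bundle $\bD(n)$, and the component of degree $n$ is dual to $\Hom(\bD(n),L)$. Freeness, Koszulness and the character formula all follow from one bound on the Castelnuovo--Mumford regularity of $\bD(n)^*$. We prove this bound by differentiating with respect to a generator, in the spirit of the Fox calculus.

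\begin{example}
Let $\calO=\As$ and $k=2$, and fix the order of the generators. In degree~$2$ the only formal product spans $L^2$, and $\dim\Hom(L^2,L)=2$. In degree~$3$ there are four formal products and one associativity relation. The cokernel of the resulting map $L^3\to(L^2)^{\oplus4}$ is $L^2\oplus L^2\oplus L$, which has $2+2+1=5$ independent maps to $L$. These are the Catalan numbers found in \cite{D1}.
\end{example}

\subsection{Outline of the paper.}
Section~\ref{summary} fixes notation and collects the facts on operads and vector bundles that we use. In Section~\ref{comb} we exhibit operads with a free comb algebra. Section~\ref{free} contains the freeness theorem and the formulae for characters. The PBW theorem is proved in Section~\ref{envelopes}. Section~\ref{arbitrary} deals with two structures over an arbitrary operad. The last section lists some questions that we leave open.

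The ground field $\Bbbk$ has characteristic zero.

\section{Operads and vector bundles: summary}\label{summary}

\subsection{Modules over operads.}
Our reference for operads is \cite{LV}. We view $\mathbb S$-modules as functors on finite sets, and assume that their components are finite-dimensional. The composition product is denoted by $\circ$, its unit by $\one$, and $(\calA\otimes\calA')(I)=\bigoplus_{J\subset I}\calA(J)\otimes\calA'(I\setminus J)$. The value of the Schur functor of $\calA$ on a vector space $X$ is $\calA(X)$. Operads satisfy $\calO(0)=0$ and $\calO(1)=\Bbbk$, and $\calO^+$ is the part of arity at least~$2$. Left modules vanish in arity~$0$; right modules need not.

The derivative of a right $\calO$-module $\calM$ is the right module $\partial\calM(I)=\calM(I\sqcup\{*\})$. We have $\partial(\calU\circ\calO)=(\partial\calU\circ\calO)\otimes\partial\calO$, and a tensor product of free right modules is free. Hence, if $\partial\calO$ is free, so are all $\partial^r\calO$.

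For a left $\calO$-module $\calA$, put
\[
D(\calA)=\calO^+\circ_\calO\calA .
\]
This is the $\mathbb S$-module of formal products of elements of $\calA$. Let $\mu\colon D(\calA)\to\calA$ be the evaluation map, and let $G(\calA)$ be its cokernel. A section $G(\calA)\to\calA$ gives a morphism $\theta\colon\calO\circ G(\calA)\to\calA$, which is surjective \cite{Chap}.

\begin{lemma}\label{test}
\begin{enumerate}
\item The space $D(\calA)(n)$ depends only on the part of the module $\calA$ of arity less than $n$. To extend that part to arity $n$, with a given $S_n$-module $N$ as the new component, is the same as to give an equivariant map $D(\calA)(n)\to N$.
\item The map $\theta$ is bijective in arities $\le n$ if and only if $\mu$ is injective in arities $\le n$. In this case we say that $\calA$ is free in arities $\le n$.
\item The $\calO$-algebras $\calA(X)$ are free for all $X$ if and only if $\calA$ is free.
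\end{enumerate}
\end{lemma}

\begin{proof}
The first statement holds because operations from $\calO^+$ have at least two arguments. If $\theta$ is bijective in arities less than $n$, then $(\calO\circ G(\calA))(n)=G(\calA)(n)\oplus D(\calA)(n)$, which gives the second statement by induction. For the third, note that $\mu$ is injective for every free algebra, and that $D(\calA(X))=D(\calA)(X)$.
\end{proof}

If $\calA$ is free in arities $\le n$, then $\calM\circ_\calO\calA=\calM\circ G(\calA)$ in arities $\le n$. If $\calM(1)=0$, this holds in arity $n+1$ as well.

\subsection{Bar homology and generating functions.}
Let $B\calO$ be the bar construction of $\calO$, graded by the number of vertices, and let $\tau\colon B\calO\to\calO$ be the canonical twisting morphism. We use two facts from \cite[\S\S6.5--6.6]{LV}. The twisted composite $B\calO\circ_\tau\calO$ is acyclic, that is, its homology is $\one$. Conversely, if $\sigma\colon\calC\to\calO$ is a twisting morphism from a dg cooperad with $\calC(0)=0$, $\calC(1)=\Bbbk$, and $\calC\circ_\sigma\calO$ is acyclic, then $\calC\to B\calO$ is a quasi-isomorphism.

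Koszul operads are always binary quadratic in this paper. Thus $\calO$ is Koszul if and only if the homology of $B\calO(n)$ lies in degree $n-1$ for all $n$.

We write $f_\calA(x)=\sum_n\dim\calA(n)x^n/n!$, and $F_\calA$ for the sum of the Frobenius characteristics of the $\calA(n)$. The compositional inverse of $f_\calO$ is denoted by $g_\calO$. For a Koszul operad, $g_\calO(x)=-f_{\calO^!}(-x)$ \cite{GK}.

\subsection{Compatible structures.}
Let $V$ be a vector space of dimension $k\ge1$. Denote by $\Gamma^dV\subset V^{\otimes d}$ the space of symmetric tensors; it is spanned by the tensors $\lambda^{\otimes d}$.

\begin{definition}
The operad $\calO^V$, also written $\calO^k$, is generated by the spaces $\calO(n)\otimes\Gamma^{n-1}V$, $n\ge2$. Its relations say that for each $\lambda\in V$ the map $o\mapsto o_\lambda=o\otimes\lambda^{\otimes(n-1)}$ is a morphism of operads.
\end{definition}

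So an $\calO^V$-algebra $A$ is a family of $\calO$-algebras $A_\lambda$ on one vector space, whose $n$-ary operations are homogeneous polynomials of degree $n-1$ in $\lambda$. If $\calO$ is generated by binary operations, this is the usual notion of $k$ compatible structures. The group $GL(V)$ acts on $\calO^V$. For a binary quadratic operad, Strohmayer \cite{Stro} proved that $(\calO^2)^!$ is the Hadamard product of $\calO^!$ and $(\Lie^2)^!$. In particular,
\begin{equation}\label{dual}
\dim(\calO^2)^!(n)=n\dim\calO^!(n).
\end{equation}

\subsection{Vector bundles.}
Let $\PP$ be the projective space of lines in $V$, and let $L$ be the tautological line bundle. For $n\ge1$ we have $\Hom(L^n,L)^*=\Gamma^{n-1}V$ and $\Ext^{>0}(L^n,L)=0$. We denote by $\ell$ the class of $L$ in $K_0(\PP)\otimes\mathbb Q$, and by $\chi$ the linear functional on this ring given by $\chi(E)=\sum_i(-1)^i\dim\Ext^i(E,L)$.

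A $GL(V)$-equivariant coherent sheaf on $\PP$ is called homogeneous. Such sheaves are vector bundles. Kernels, images and cokernels of equivariant maps between them can be computed in the fibres.

\begin{definition}
A vector bundle $E$ has \emph{height $\le d$} if $E^*$ is $d$-regular, that is, $H^i(\PP,E^*\otimes L^{i-d})=0$ for all $i>0$.
\end{definition}

The bundle $L^n$ has height $\le-n$. On $\PP^1$, height $\le d$ means that all line summands have degree $\le d$. A bound on the height passes to extensions and to direct summands. We also use the following facts \cite[Theorem~1.8.3 and Proposition~1.8.9]{Laz}. A $0$-regular sheaf is generated by global sections and is $m$-regular for all $m\ge0$. If $E$ and $E'$ have heights $\le d$ and $\le d'$, then $E\otimes E'$ has height $\le d+d'$.

\begin{lemma}\label{hull}
Let $E$ have height $\le-1$, and put $N=\Hom(E,L)^*$. Then the canonical map $E\to N\otimes L$ is an embedding of a subbundle. The quotient $E'$ has height $\le0$, and $\Ext^i(E',L)=0$ for all $i\ge0$. Every map $E\to L$ defined over a linear subspace of $\PP$ extends to $\PP$.
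\end{lemma}

\begin{proof}
The bundle $E^*\otimes L$ is $0$-regular. So its space of sections $N^*$ generates it, and we get an exact sequence of bundles
\[
0\to E'^*\otimes L\to N^*\otimes L^0\to E^*\otimes L\to0 .
\]
The last two terms have the same sections and no higher cohomology, so all cohomology of the first term vanishes. This proves the claim on $\Ext$, and the equality $H^i(E'^*\otimes L^i)=0$ for $i=1$. For $i\ge2$ that equality follows from $H^{i-1}(E^*\otimes L^i)=0$ and $H^i(L^{i-1})=0$. Finally, the exact sequence of restriction to a hyperplane shows that a $0$-regular bundle restricts to a $0$-regular one, and that restriction of its sections is surjective.
\end{proof}

\section{Operads with a free comb algebra}\label{comb}

\begin{definition}
The \emph{comb algebra} of $\calO$ is $\Lambda=\bigoplus_{n\ge1}\calO(n)$, with the product $ab=a\circ_1b$ and with $\calO(n)$ in degree $n-1$. We call $\calO$ \emph{comb-free} if $\Lambda$ is a free associative algebra on homogeneous generators.
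\end{definition}

Equivalently, $\Tor_2^\Lambda(\Bbbk,\Bbbk)=0$. Over a free algebra, graded submodules of nonnegatively graded free modules are free.

By a \emph{unital Hopf operad} we mean the part of positive arity of an operad in counital coassociative coalgebras whose components of arities $0$ and $1$ are both $\Bbbk$. Examples are $\Com$, $\As$, the Poisson operad $\Pois$, and the linear span of any set operad with one element in each of the arities $0$ and $1$.

\begin{proposition}\label{examples}
The following operads are comb-free:
\begin{enumerate}
\item unital Hopf operads;
\item the operad $\Nov$ of Novikov algebras;
\item operads of Nielsen--Schreier varieties, that is, those for which subalgebras of free algebras are free;
\item operads $\calO$ for which $\partial\calO$ is a free right $\calO$-module;
\item Hadamard products of comb-free operads.
\end{enumerate}
\end{proposition}

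By \cite{Kh}, the fourth class contains every operad that has a Gr\"obner basis with left combs as leading terms, and does not contain $\Pois$.

\begin{proof}
(1) For $a\in\calO(n)$ and $J\subset\{1,\dots,n\}$, let $a|_J$ be obtained by inserting the element of arity $0$ into all inputs outside $J$. If $|J|\le1$, this map is the counit. Write $a'\otimes a''$ for the coproduct of $a$, and put
\[
\delta(a)=\sum_{p=1}^n a'|_{\{1,p+1,\dots,n\}}\otimes a''|_{\{1,\dots,p\}} .
\]
The extreme terms are $a\otimes1$ and $1\otimes a$. Restrictions are morphisms of coalgebras, so both iterations of $\delta$ are equal to
\[
\sum_{p\le q}a'|_{\{1,q+1,\dots,n\}}\otimes a''|_{\{1,p+1,\dots,q\}}\otimes a'''|_{\{1,\dots,p\}} .
\]
Let $a=bc$ with $c\in\calO(q)$. The terms of $\delta(a)$ with $p\le q$ add up to $(b\otimes1)\delta(c)$, those with $p\ge q$ add up to $\delta(b)(1\otimes c)$, and the term with $p=q$ is $b\otimes c$. Thus $\Lambda$ is a connected unital infinitesimal bialgebra. By a theorem of Loday and Ronco \cite{LR}, such a bialgebra is the tensor algebra on its primitive elements. (Related coproducts for Hopf operads appear in \cite{Liv}.)

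(2) By \cite{DL}, $\Nov(n)$ consists of the multilinear differential polynomials in $n$ commuting variables that involve $n-1$ derivatives in total. Passing to symbols, we identify it with the space of homogeneous polynomials of degree $n-1$ in $u_1,\dots,u_n$. In the variables $s_i=u_1+\dots+u_i$, the product of $a\in\Nov(n)$ and $b\in\Nov(m)$ is $a(s_m,\dots,s_{m+n-1})\,b(s_1,\dots,s_m)$. Encode $s_1^{d_1}\cdots s_n^{d_n}$ by the word $\xi^{d_n}\eta\xi^{d_{n-1}}\eta\cdots\eta\xi^{d_1}$. Then $\Lambda$ becomes the algebra of the monoid of words with equally many letters $\xi$ and $\eta$. This monoid is free.

(3) Umirbaev proved that in a Nielsen--Schreier variety the multiplicative envelopes $\partial\calO(X)$ of free algebras are free associative algebras; see \cite[Introduction]{DU}. So $\partial\calO=\bigoplus_r\calU^{\otimes r}$ for some $\mathbb S$-module $\calU$, with composition in the marked input given by concatenation. Mark the first input, and choose bases of the components of $\calU$. Then $\Lambda$ has a basis of ordered set partitions with decorated blocks, and the product concatenates two partitions after raising the labels of the first above those of the second. Every such partition factors uniquely into indecomposable ones.

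(4) Let $\Lambda_{\ge j}$ be the ideal $\bigoplus_{n\ge j}\calO(n)$. For $\calM=\calU\circ\calO$ we have
\[
\calM(n)=\bigoplus_{1\in J}(\partial\calU\circ\calO)(\{1,\dots,n\}\setminus J)\otimes\calO(J).
\]
Composition in the first input acts on the factor $\calO(J)$ and replaces the element $1$ of $J$ by an initial segment. Each pair $(n,J)$ arises in this way from a unique pair with $2\notin J$. So the right $\Lambda$-module $\bigoplus_{n\ge1}\calM(n)$ is a direct sum of copies of ideals $\Lambda_{\ge j}$, each with a nonnegative shift of arity.

Apply this to $\partial\calO$, now marking the last input. We find that $\Lambda_{\ge2}$ is a direct sum of ideals $\Lambda_{\ge j}$ with strictly positive shifts. Suppose that $\Tor_2^\Lambda(\Bbbk,\Bbbk)\ne0$, and let $d$ be its lowest degree. Then $\Tor_1^\Lambda(\Lambda_{\ge j},\Bbbk)=\Tor_2^\Lambda(\Lambda/\Lambda_{\ge j},\Bbbk)$ vanishes in degrees less than $d$. Hence $\Tor_2^\Lambda(\Bbbk,\Bbbk)=\Tor_1^\Lambda(\Lambda_{\ge2},\Bbbk)$ vanishes in degree $d$, a contradiction.

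(5) The comb algebra of the product has a basis of pairs of words of equal degree. Such a pair factors uniquely into indecomposable pairs.
\end{proof}

\section{Free algebras over $\calO^V$}\label{free}

\begin{theorem}\label{main}
Let $\calO$ be a comb-free operad.
\begin{enumerate}
\item For each nonzero subspace $V'\subset V$, the operad $\calO^V$ is a free left $\calO^{V'}$-module. In particular, free $\calO^V$-algebras are free $\calO$-algebras for each $\lambda\ne0$.
\item There are $S_n\times GL(V)$-equivariant isomorphisms
\[
H_i(B(\calO^V))(n)\simeq H_i(B\calO)(n)\otimes\Gamma^{n-1}V .
\]
In particular, $\calO^V$ is Koszul if and only if $\calO$ is Koszul.
\item Let $\sum_n\gamma_n$, with $\deg\gamma_n=n$, be the plethystic inverse of $F_\calO$. The $GL(V)$-equivariant character of $\calO^V$ is determined by
\[
\sum_{n\ge1}h_{n-1}(q_1,\dots,q_k)\,(\gamma_n\circ F_{\calO^V})=p_1 ,
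\]
where $h_d(q_1,\dots,q_k)$ is the character of $\Gamma^dV$. In particular, $g_{\calO^V}$ is obtained from $g_\calO$ by multiplying the coefficient of $x^n$ by $\binom{n+k-2}{k-1}$, and $g_{\calO^2}(x)=xg'_\calO(x)$.
\end{enumerate}
\end{theorem}

\subsection{A geometric criterion.}
In this subsection $\calO$ is arbitrary. A map $L^n\to L$ is a homogeneous polynomial of degree $n-1$ on $V$. So a left $\calO^V$-module structure on an $\mathbb S$-module $\calA$ is the same as a left $\calO$-module structure on the sheaf $\calA\otimes L$. The fibre of this sheaf at $[\lambda]$ is $\calA_\lambda$. The constructions $D$ and $G$, and the first part of Lemma~\ref{test}, make sense for sheaves of left modules. Write $D^V$ for the construction $D$ over the operad $\calO^V$. Then
\begin{equation}\label{univ}
D^V(\calA)(n)=\Hom\bigl(D(\calA\otimes L)(n),L\bigr)^* .
\end{equation}
Indeed, by Lemma~\ref{test}, equivariant maps from either side to $N$ classify extensions of the truncated $\calO^V$-module $\calA$ by a component $N$ of arity~$n$.

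Let $\calF$ be $\calO^V$ regarded as a left module over itself. Consider the homogeneous sheaves
\[
\bF=\calF\otimes L,\qquad \bD=D(\bF),\qquad \bG=G(\bF).
\]
We have $\bG(1)=L$. For $n\ge2$ we have $\calF(n)=D^V(\calF)(n)$, so by \eqref{univ} the map $\mu\colon\bD(n)\to\bF(n)$ is the canonical map of Lemma~\ref{hull}. This gives the following.

\begin{lemma}\label{step}
If $n\ge2$ and $\bD(n)$ has height $\le-1$, then $\mu$ embeds $\bD(n)$ as a subbundle of $\bF(n)$, the bundle $\bG(n)$ has height $\le0$, and $\Ext^i(\bG(n),L)=0$ for all~$i$.
\end{lemma}

\begin{proposition}\label{criterion}
If $\bD(n)$ has height $\le-1$ for all $n\ge2$, then all the conclusions of Theorem~\ref{main} hold for $\calO$ and $V$.
\end{proposition}

\begin{proof}
By \eqref{univ}, the map $D^{V'}(\calF)(n)\to\calF(n)$ is dual to the restriction of maps $\bD(n)\to L$ to the projective space of $V'$. It is injective by Lemma~\ref{hull}, and the first conclusion follows from Lemma~\ref{test}.

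Put $\calC(n)=B\calO(n)\otimes\Gamma^{n-1}V$. This is a dg cooperad, whose structure is determined by the condition that each map $c\mapsto c_\lambda=c\otimes\lambda^{\otimes(n-1)}$ is a morphism. The formula $\sigma(c_\lambda)=\tau(c)_\lambda$ defines a twisting morphism $\calC\to\calO^V$, because the Maurer--Cartan equation can be checked on the elements $c_\lambda$.

Consider the complex of bundles $\mathbf K=B\calO\circ_\tau\bF$. Its component of arity $n$ is
\[
\mathbf K(n)=\bigoplus_{r\ge1}\bigl(B\calO(r)\otimes_{S_r}\calF^{\otimes r}\bigr)(n)\otimes L^r .
\]
Since $\calF_\lambda$ is free, the fibre of $\mathbf K$ is $(B\calO\circ_\tau\calO)\circ G(\calF_\lambda)$. So $\mathbf K(n)$ is a finite resolution of $\bG(n)$. As $\Ext^{>0}(L^r,L)=0$, the complex $\Hom(\mathbf K(n),L)$ computes $\Ext^\bullet(\bG(n),L)$, and is therefore exact for $n\ge2$. Passing from $\mathbf K(n)$ to $\Hom(\mathbf K(n),L)^*$ replaces $L^r$ by $\Gamma^{r-1}V$, and the differential acts on a tensor containing $\lambda^{\otimes(r-1)}$ as the differential of $B\calO\circ_\tau\calF_\lambda$ does. Hence
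\[
\Hom(\mathbf K(n),L)^*=(\calC\circ_\sigma\calO^V)(n).
\]
Thus $\calC\circ_\sigma\calO^V$ is acyclic, and $\calC\to B(\calO^V)$ is a quasi-isomorphism. This is the second conclusion.

Acyclicity of $B\calO\circ_\tau\calO$ shows that $\gamma_n$ is the Euler characteristic of $B\calO(n)$. The third conclusion follows by taking the Euler characteristic of $\calC\circ_\sigma\calO^V$.
\end{proof}

\subsection{The bound on heights.}
Let $\bA$ be a homogeneous sheaf of left $\calO$-modules, and let $\calM$ be a right $\calO$-module. Fix a set $I$ with $n$ elements and an element $s\in I$. For $s\in J\subset I$, substitution into the marked input gives a map
\[
(\partial\calM\circ_\calO\bA)(I\setminus J)\otimes\bA(J)\to(\calM\circ_\calO\bA)(I).
\]
Let $\Phi_j$ be the sum of the images of these maps for $|J|\le j$. If the substituted element of $\bA(J)$ is a product, its outer operation can be moved into $\calM$, and the result lies in $\Phi_{|J|-1}$. We therefore get surjections
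\begin{equation}\label{fox}
\bigoplus_{s\in J,\ |J|=j}(\partial\calM\circ_\calO\bA)(I\setminus J)\otimes G(\bA)(J)\to\Phi_j/\Phi_{j-1}.
\end{equation}

\begin{lemma}\label{filtration}
If $\calM(1)=0$ and the fibres of $\bA$ are free in arities less than $n$, then the maps \eqref{fox} are isomorphisms, and $\Phi_{n-1}=(\calM\circ_\calO\bA)(I)$.
\end{lemma}

\begin{proof}
It suffices to look at one fibre. Let $\calG$ be its $\mathbb S$-module of generators. Sorting monomials by the generator that contains $s$, we get
\[
(\calM\circ\calG)(I)=\bigoplus_{s\in J}(\partial\calM\circ\calG)(I\setminus J)\otimes\calG(J),
\]
and $\Phi_j$ is the sum of the terms with $|J|\le j$. The term with $J=I$ is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Call a right $\calO$-module $\calM$ comb-free if $\bigoplus_{n\ge1}\calM(n)$ is a free right $\Lambda$-module for the action by $\circ_1$. Since $\Lambda$ is a free algebra, submodules of comb-free modules are comb-free. In particular, so is $\calO^+$. Two operations preserve this class of modules.
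\begin{itemize}
\item If $\calM$ is comb-free, so is $\partial\calM$. Indeed, marking the last input identifies $\bigoplus_{n\ge1}\partial\calM(n)$ with the $\Lambda$-submodule $\bigoplus_{n\ge2}\calM(n)$.
\item If $\calM$ is comb-free, then the map of right $\calO$-modules $\calM(1)\otimes_\Bbbk\calO\to\calM$ is injective, and its cokernel $\calM'$ is comb-free. Indeed, a basis of $\calM(1)$ is a part of a homogeneous basis over $\Lambda$.
\end{itemize}

We prove by induction on $n\ge1$ that \emph{$(\calM\circ_\calO\bF)(n)$ has height $\le-1$ for every comb-free $\calM$}. For $\calM=\calO^+$ this is the hypothesis of Proposition~\ref{criterion}, so the theorem will follow.

For $n=1$ the bundle is $\calM(1)\otimes L$. Let $n\ge2$. By the induction hypothesis for $\calO^+$ and Lemma~\ref{step}, the fibres of $\bF$ are free in arities less than $n$, and $\bG(m)$ has height $\le0$ for $m<n$.

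Suppose first that $\calM(1)=0$. By Lemma~\ref{filtration}, our bundle is an iterated extension of the bundles
\[
(\partial\calM\circ_\calO\bF)(I\setminus J)\otimes\bG(J),\qquad 1\le|J|\le n-1 .
\]
The first factor has height $\le-1$ by the induction hypothesis for $\partial\calM$, and the second has height $\le0$. This proves the claim for such $\calM$. In particular it holds for $\calO^+$, so the fibres of $\bF$ are free in arities $\le n$.

For a general $\calM$, it follows that the sequence
\[
0\to\calM(1)\otimes\bF(n)\to(\calM\circ_\calO\bF)(n)\to(\calM'\circ_\calO\bF)(n)\to0
\]
is exact, since on fibres it comes from the exact functor $-\circ G(\calF_\lambda)$. Its first term is a sum of copies of $L$. Its last term has height $\le-1$ because $\calM'(1)=0$. Hence the middle term has height $\le-1$.
\end{proof}

\subsection{Dimensions and characters.}

\begin{corollary}
The operad $\Pois^k$ is Koszul, and its free algebras are free Poisson algebras. Its character $F$ satisfies $F=p_1\prod_i(1+q_iF)$, so that
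\[
\dim\Pois^k(n)=(n-1)!\binom{kn}{n-1}.
\]
It is the associated graded operad of $\As^k$ for the filtration by the number of commutators.
\end{corollary}

\begin{proof}
The operads $\Pois$ and $\As$ are Koszul and comb-free, and both have character $p_1/(1-p_1)$. So $\gamma_n=(-1)^{n-1}p_1^n$ for both. Theorem~\ref{main} and Lagrange inversion give all statements but the last. For each $\lambda$, the symmetrised product and the commutator satisfy the Poisson identities in $\gr\As^k$. The resulting surjection $\Pois^k\to\gr\As^k$ is bijective because the dimensions agree.
\end{proof}

\begin{corollary}
Free algebras with compatible Novikov products are free Novikov algebras. The dimensions of $\Nov^2(n)$ begin with $1$, $4$, $30$, $320$, $4430$.
\end{corollary}

\begin{proof}
Since $\dim\Nov(n)=\binom{2n-2}{n-1}$, we have $g_{\Nov}=x-x^2+x^3-\frac56x^4+\frac5{12}x^5+\cdots$. It remains to invert $xg'_{\Nov}$.
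\end{proof}

Here Koszul duality would not give the dimensions, since $\Nov$ is not Koszul \cite{Dz}.

\section{Enveloping algebras}\label{envelopes}

A morphism of operads $\calP\to\calO$ assigns to each $\calP$-algebra $\mathfrak g$ the enveloping $\calO$-algebra $\calO\circ_\calP\mathfrak g$. If $\calO\simeq\calU\circ\calP$ as right $\calP$-modules, this algebra is naturally isomorphic to $\calU(\mathfrak g)$ as a vector space. This is the functorial form of the PBW theorem \cite{DT}.

\begin{theorem}\label{pbw}
Let $\calP\to\calO$ be a morphism of operads. Suppose that $\calP$ is comb-free and that $\partial\calO$ is a free right $\calO$-module. If $\calO$ is a free right $\calP$-module, then $\calO^V$ is a free right $\calP^V$-module.
\end{theorem}

\subsection{A filtration.}
Let $\calP\to\calO$ be any morphism, and regard $\one$ as a trivial left module. For an $\mathbb S$-module $\calY$ concentrated in arities $\ge2$, let $\calQ\langle\calY\rangle$ be the left $\calO$-module generated by $\calY$ and by one element $z$ of arity $1$, subject to the relations $p(z,\dots,z)=0$ for $p\in\calP^+$. Separating the arguments $z$ from the others, we get for every right $\calO$-module $\calM$
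\begin{equation}\label{taylor}
\calM\circ_\calO\calQ\langle\calY\rangle=\bigoplus_{r\ge0}(\partial^r\calM\circ_\calP\one)\otimes_{S_r}\calY^{\otimes r}.
\end{equation}
Put $\bQ_r(m)=(\partial^r\calO\circ_\calP\one)(m)\otimes L^m$.

\begin{lemma}\label{cost}
Let $\bA$ be a homogeneous sheaf of left $\calO$-modules with $\bA(1)=L$, whose fibres have the form $\calQ\langle\calY\rangle$ in arities $\le n$. Let $\bY$ be the part of $G(\bA)$ of arity $\ge2$. Then $\bA$ has a filtration $\Psi$ by subbundles such that, in arities $\le n$,
\[
\gr_\Psi\bA\simeq\bigoplus_{r\ge0}\bQ_r\otimes_{S_r}\bY^{\otimes r}.
\]
In each fibre, $\Psi$ is split by the decomposition \eqref{taylor} for $\calM=\calO$, refined by the arities of the factors from $\calY$.
\end{lemma}

\begin{proof}
Let $\Psi_c$ be spanned by the expressions $o(a_1,\dots,a_t)$, where $o\in\calO(t)$, each $a_i$ is a local section of $\bA$ of some arity $m_i$, and $\sum_i\binom{m_i}2\le c$. If some $a_i$ is a product, the expression lies in $\Psi_{c-1}$, because $\binom{m+m'}2>\binom m2+\binom{m'}2$ for $m,m'\ge1$. So evaluation defines a map from $\bigoplus_r\bQ_r\otimes_{S_r}\bY^{\otimes r}$ to $\gr_\Psi\bA$. By the same inequality, the fibre of $\Psi_c$ is spanned by those of the above expressions in which all $a_i$ are generators. By \eqref{taylor}, our map is therefore an isomorphism on fibres.
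\end{proof}

\subsection{The PBW theorem.}

\begin{proof}[Proof of Theorem~\ref{pbw}]
Let $\calE=\calO^V\circ_{\calP^V}\one$. A section $\calE\to\calO^V$ gives a surjection of right modules $\calE\circ\calP^V\to\calO^V$. As in Chapoton's argument \cite{Chap}, it suffices to compare dimensions.

The left $\calO^V$-module $\calE$ is generated by one element $z$ of arity $1$, subject to the relations $p_\lambda(z,\dots,z)=0$ for $p\in\calP^+$ and $\lambda\in V$. Put $\bE=\calE\otimes L$, and let $\bY$ be the part of $G(\bE)$ of arity $\ge2$. Fix $\lambda\ne0$, and lift the fibre $\calY$ of $\bY$ to $\calE$.

\begin{lemma}\label{relative}
The map $\calQ\langle\calY\rangle\to\calE_\lambda$ is an isomorphism. Each bundle $\bY(n)$ has height $\le0$ and satisfies $\chi(\bY(n))=0$.
\end{lemma}

\begin{proof}
Assume that this is known in arities less than $n$, where $n\ge2$. Define a sheaf of left $\calO$-modules $\bA$ as follows. It agrees with $\bE$ in arities less than $n$ and vanishes in arities greater than $n$, and $\bA(n)$ is the cokernel of the map
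\[
\calP(n)\otimes L^n\to D(\bE)(n),\qquad p\mapsto p(z,\dots,z).
\]
In arities $\le n$ the fibre of $\bA$ is $\calQ\langle\calY_{<n}\rangle$, since both have the same generators and relations. The space $\calE(n)$ is the quotient of $D^V(\calE)(n)$ by the span of all $p_\nu(z,\dots,z)$, $\nu\in V$. So \eqref{univ} gives $\calE(n)=\Hom(\bA(n),L)^*$, and $\bY(n)$ is the cokernel of the canonical map $\bA(n)\to\bE(n)$. By Lemma~\ref{hull}, it remains to show that $\bA(n)$ has height $\le-1$.

Take a set $I$ with $n$ elements, fix $s\in I$, and consider the filtration $\Phi$ of $\bA(I)=(\calO\circ_\calO\bA)(I)$. The fibre of $\Phi_j$ is the sum of those terms of \eqref{taylor} in which $s$ belongs to a generator of arity at most $j$. In particular, $\Phi_{n-1}=\bA(I)$.

Let $2\le j<n$. Comparing \eqref{taylor} for $\calM=\calO$ and for $\calM=\partial\calO$, we see that \eqref{fox} is an isomorphism. So $\Phi_j/\Phi_{j-1}$ is a direct sum of bundles
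\[
(\partial\calO\circ_\calO\bE)(I\setminus J)\otimes\bY(J),\qquad |J|=j .
\]
Write $\partial\calO=\calU\circ\calO$. The first factor is $(\calU\circ\bE)(I\setminus J)$, which is a sum of positive powers of $L$. Hence $\Phi_j/\Phi_{j-1}$ has height $\le-1$.

Finally, restrict the filtration $\Psi$ of Lemma~\ref{cost} to $\Phi_1$. The associated graded bundle is the direct sum of the bundles
\[
\bQ_r(J_0)\otimes\bY(J_1)\otimes\dots\otimes\bY(J_r)
\]
over all subsets $J_0\ni s$ and all partitions of $I\setminus J_0$ into blocks $J_1,\dots,J_r$. Since $J_0$ is nonempty, $\bQ_r(J_0)$ has height $\le-1$, and the other factors have height $\le0$. So $\Phi_1$ has height $\le-1$ too.
\end{proof}

We now use generating functions with coefficients in $K_0(\PP)\otimes\mathbb Q$. Each $\partial^r\calO$ is free over $\calO$, hence over $\calP$. So the generating function of $\bQ_r$ is $f_\calO^{(r)}(g_\calP(\ell x))$. Lemmas~\ref{cost} and~\ref{relative}, together with Taylor's formula, give $\ell f_\calE=f_\calO\bigl(g_\calP(\ell x)+f_\bY\bigr)$, that is,
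\[
g_\calO(\ell f_\calE)=g_\calP(\ell x)+f_\bY .
\]
Apply $\chi$ to the coefficients. It annihilates $f_\bY$ and sends $\ell^n$ to $\binom{n+k-2}{k-1}$. Both operads are comb-free, so Theorem~\ref{main} turns the result into
\begin{equation}\label{pbwseries}
g_{\calO^V}(f_\calE)=g_{\calP^V}(x).
\end{equation}
This says that $f_\calE\circ f_{\calP^V}=f_{\calO^V}$, as required.
\end{proof}

\begin{corollary}\label{lie}
Let $\mathfrak g$ be a vector space with $k$ compatible Lie brackets, and let $U$ be its enveloping algebra with $k$ compatible associative products.
\begin{enumerate}
\item The map $\mathfrak g\to U$ is injective. There is a natural isomorphism of vector spaces $U\simeq\calE(\mathfrak g)$, where the $\mathbb S$-module $\calE$ depends only on $k$.
\item For $\lambda\ne0$, the associative algebra $U_\lambda$ is the free product of the nonunital enveloping algebra of $\mathfrak g_\lambda$ and a free associative algebra.
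\item For $k=2$ we have $f_\calE/(1+f_\calE)^2=xe^{-x}$. The dimensions of $\calE(n)$ begin with $1$, $2$, $9$, $68$, $705$.
\end{enumerate}
\end{corollary}

\begin{proof}
By the classical PBW theorem, $\As$ and $\partial\Lie=\Bbbk\oplus\As$ are free right $\Lie$-modules. The right $\As$-module $\partial\As=(\Bbbk\oplus\As)^{\otimes2}$ is free as well. So Theorem~\ref{pbw} applies. It gives the first statement, because $\calE(1)=\Bbbk$, and \eqref{pbwseries} gives the third.

For the second, filter $U$ by the number of factors from $\mathfrak g$. Then $\gr U=\calE(\mathfrak g)$ as $\As^k$-algebras. Lifting $\calY$ from $\calE$ to $\As^k$, we get a morphism $U'\to U_\lambda$, where $U'$ is the free product of the enveloping algebra of $\mathfrak g_\lambda$ and $\As(\calY(\mathfrak g))$. Filter $U'$ in the same way. The composite of the surjection $\calQ\langle\calY\rangle(\mathfrak g)\to\gr U'$ with $\gr U'\to\gr U$ is bijective by Lemma~\ref{relative}. Hence $U'\simeq U_\lambda$.
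\end{proof}

\section{Two structures over an arbitrary operad}\label{arbitrary}

In this section $k=2$. We fix $\lambda\ne0$ and put $\calG=G(\calF_\lambda)$. Because of the action of $GL(V)$, nothing depends on the choice of $\lambda$.

\subsection{Freeness implies Koszulness.}

\begin{theorem}\label{two}
For any operad $\calO$, the following conditions are equivalent:
\begin{enumerate}
\item free $\calO^2$-algebras are free $\calO$-algebras;
\item all bundles $\bD(n)$, $n\ge2$, have height $\le-1$;
\item $f_\calG=g_\calO\circ\varphi$, where $\varphi$ is the compositional inverse of $xg'_\calO(x)$.
\end{enumerate}
They imply all the conclusions of Theorem~\ref{main} for $k=2$. In particular, if they hold and $\calO$ is Koszul, then $\calO^2$ is Koszul.
\end{theorem}

\begin{proof}
If (1) holds, $\bD(n)$ is a subbundle of a sum of copies of $L$. On the projective line this implies (2). By Proposition~\ref{criterion}, condition (2) implies the conclusions of Theorem~\ref{main}, and hence (1) and (3).

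Suppose that (2) fails, and let $n$ be the first arity where it does. Write $\bD(n)=\bigoplus_iL^{d_i}$; some $d_i$ is not positive. The summands with $d_i\le0$ have no maps to $L$, and Lemma~\ref{hull} applies to the others. Hence
\[
\dim\calG(n)=\sum_{d_i\ge1}(d_i-1)>\sum_i(d_i-1)=\chi(\bD(n))-\rk\bD(n).
\]
We show that the right hand side is the value prescribed by (3). Put
\begin{align*}
u&=\sum_{m<n}\dim\calF(m)\frac{x^m}{m!}+\chi(\bD(n))\frac{x^n}{n!},\\
y&=\sum_{m<n}[\bG(m)]\frac{x^m}{m!}+\bigl(\chi(\bD(n))\,\ell-[\bD(n)]\bigr)\frac{x^n}{n!}.
\end{align*}
Then $\chi(y)=x$ by Lemma~\ref{step}. Apply Lemma~\ref{cost}, with $\calP=\one$, to the sheaf equal to $\bF$ in arities less than $n$ and to $\bD(n)$ in arity $n$. It gives $\ell u\equiv f_\calO(y)$, that is $g_\calO(\ell u)\equiv y$, modulo $x^{n+1}$. Applying $\chi$ we get $u\equiv\varphi$, and taking ranks we get $\rk y\equiv g_\calO\circ\varphi$. So (3) fails.
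\end{proof}

\subsection{Both properties are undecidable.}
Let $W$ be a finite-dimensional vector space, $H\subset W$ a hyperplane, and $v\in W\setminus H$. Let $M_i$, $i\in\Sigma$, be finitely many invertible operators on $W$. For a word $w=i_1\dots i_r$ put $M_w=M_{i_r}\cdots M_{i_1}$.

\begin{definition}
The operad $\calO_M$ is generated by binary operations without symmetries: the elements $e$ of $W$, and the symbols $a$, $b$, $c$, $a_i$, $b_i$ ($i\in\Sigma$). Its relations are
\begin{align}
e(x,b_i(y,z))&=(M_ie)(a_i(x,y),z)&&(e\in W,\ i\in\Sigma),\label{r1}\\
v(a(x,y),z)&=0,\label{r2}\\
e(x,b(y,z))&=0&&(e\in H),\label{r3}\\
a_i(a(x,y),z)&=0&&(i\in\Sigma),\label{r4}\\
c(e(x,y),z)&=0&&(e\in W).\label{r5}
\end{align}
When all $M_i$ are the identity, we denote this operad by $\calO_1$.
\end{definition}

\begin{theorem}\label{undec}
The operad $\calO_M$ has a quadratic Gr\"obner basis, and so is Koszul. The following conditions are equivalent:
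\begin{enumerate}
\item free $\calO_M^2$-algebras are free $\calO_M$-algebras;
\item $\calO_M^2$ is Koszul;
\item there is no word $w$ with $M_wv\in H$.
\end{enumerate}
No algorithm decides, for data defined over $\mathbb Q$, whether they hold.
\end{theorem}

\begin{proof}
The relations keep the order of the arguments, so for Gr\"obner bases and dimensions we may work with planar trees. Take a basis of $W$ that consists of $v$ and a basis of $H$. Use the mirror image of the path-lexicographic order, so that the left hand side of \eqref{r1} is its leading term. It has two kinds of overlaps. The one with \eqref{r5} reduces to zero by \eqref{r5}, and the one with \eqref{r2} reduces to zero by \eqref{r4}. The other relations are monomial. So the relations form a Gr\"obner basis, and $f_{\calO_M}=f_{\calO_1}$.

\begin{lemma}\label{base}
Free $\calO_1^2$-algebras are free $\calO_1$-algebras, and $\calO_1^2$ is Koszul.
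\end{lemma}

\begin{proof}
We check the hypothesis of Proposition~\ref{criterion} by induction on $n$. The sheaf $\bD$ is spanned by formal applications of the generators to two sections of $\bF$, modulo the defining relations with the root operation left formal. In our basis, each relation of $\calO_1$ involves only one root operation. So $\bD=\bigoplus_o\bD_o$, where $o$ runs over the basic generators.

In arities less than $n$, the $\bD_o$ are independent subbundles of $\bF$ by Lemma~\ref{step}. In these arities, the quotient of $\bF$ by the sum of some of them has height $\le0$, since it is an extension of $\bG$ by the sum of the others. In arities $\le n$ we have
\[
\bD_a\simeq\bD_b\simeq\bD_{b_i}\simeq\bF\otimes\bF,\quad
\bD_{a_i}\simeq(\bF/\bD_a)\otimes\bF,\quad
\bD_c\simeq\bigl(\bF/\textstyle\bigoplus_e\bD_e\bigr)\otimes\bF .
\]
The sheaf $\bD_v$ is the cokernel of the map
\[
\bigoplus_i(\bF/\bD_a)\otimes\bF\otimes\bF\to(\bF/\bD_a)\otimes\bF,\quad
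x\otimes y\otimes z\mapsto a_i(x,y)\otimes z-x\otimes b_i(y,z).
\]
Filter the target by the arity of the first factor. The leading part of the map is given by the first term, and is injective with image $\bigoplus_i\bD_{a_i}\otimes\bF$. So
\[
\gr\bD_v\simeq\bigl(\bF/(\bD_a\oplus\textstyle\bigoplus_i\bD_{a_i})\bigr)\otimes\bF .
\]
For a basis vector $e\in H$, filtering by the arity of the second factor gives in the same way $\gr\bD_e\simeq\bF\otimes\bigl(\bF/(\bD_b\oplus\bigoplus_i\bD_{b_i})\bigr)$. In each of these products one factor is $\bF$ and the other has height $\le0$. Hence $\bD(n)$ has height $\le-1$.
\end{proof}

Next we compare $\calO_M^2$ with $\calO_1^2$. A \emph{shape} is a planar binary tree whose vertices are marked by the symbols $a,b,c,a_i,b_i,W$. The free operad on the generators of $\calO_M^2$ is a direct sum over shapes. The summand of a shape has a factor $V$ (the colour) for each vertex, and a factor $W$ for each $W$-vertex. The relations of $\calO_M^2$ are \eqref{r1}--\eqref{r5}, with both vertices given the same arbitrary colour. Call two shapes equivalent if they are connected by moves
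\[
W(x,b_i(y,z))\longleftrightarrow W(a_i(x,y),z).
\]
Then $\calO_M^2$ is a direct sum over equivalence classes. So is $\calG$, which is the quotient of $\calO_M^2$ by the trees whose root has colour $\lambda$.

Let $t$ be a $W$-vertex of a shape. Going from $t$ through left inputs, we meet a maximal chain of vertices $a_{i_p},\dots,a_{i_1}$. Going through right inputs, we meet a maximal chain $b_{i_{p+1}},\dots,b_{i_r}$. Put $w(t)=i_1\dots i_r$. A move at $t$ changes $p$ by one and keeps $w(t)$. Moves at other vertices affect neither these chains nor the marks of the vertices that follow them.

Apply $(M_{i_p}\cdots M_{i_1})^{-1}$ to the factor $W$ at $t$, for every $t$. After this change, \eqref{r1} takes the form that it has in $\calO_1^2$. Relations \eqref{r4} and \eqref{r5} are unchanged, and so is \eqref{r2}, which applies only when $p=0$. Relation \eqref{r3} applies only when $p=r$, and in it $H$ is replaced by $H_t=M_{w(t)}^{-1}H$. So the summand of a class depends on the $M_i$ only through the hyperplanes $H_t$, and $\calO_1^2$ corresponds to $H_t=H$.

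The stabiliser of $v$ in $GL(W)$ acts transitively on the hyperplanes that do not contain $v$, and it can be applied at each $t$ separately. So if no $H_t$ contains $v$, the summands of $\calO_M^2$ and of $\calG$ have the same dimensions as for $\calO_1$. These hyperplanes form a dense open set. By semicontinuity, every summand of $\calO_M^2$ is at least as large as the corresponding summand of $\calO_1^2$.

Assume (3). Then $f_{\calO_M}$, $f_{\calO_M^2}$ and $f_\calG$ are the same as for $\calO_1$. By Lemma~\ref{base}, the surjection $\calO_M\circ\calG\to\calO_M^2$ is bijective, which proves (1). By Theorem~\ref{two}, (1) implies (2).

Assume that $M_wv\in H$ for a word $w=i_1\dots i_r$; then $r\ge1$. Consider the class of the shape that has root $c$ and a $W$-vertex $t$ at its left input, has the chain $a_{i_r},\dots,a_{i_1},a$ to the left of $t$ and the vertex $b$ to the right of $t$, and has no other vertices. This class consists of $r+1$ shapes. Relation \eqref{r5} replaces the colours of $c$ and $t$ by a factor $\bigwedge^2V$. The tensors $(\nu'\wedge\nu)\otimes\nu$ span $\bigwedge^2V\otimes V$, so \eqref{r1}, \eqref{r2} and \eqref{r3} now hold for all choices of colours. They identify the $r+1$ summands and annihilate $v$ and $H_t$. Relation \eqref{r4} replaces the colours of $a_{i_1}$ and $a$ by $\bigwedge^2V$. The summand of our class is therefore
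\[
W/(\Bbbk v+H_t)\otimes\textstyle\bigwedge^2V\otimes\bigwedge^2V\otimes V^{\otimes r}.
\]
It is nonzero for $\calO_M$ and zero for $\calO_1$. Hence $f_{\calO_M^2}\ne f_{\calO_1^2}$. On the other hand, the Koszul operads $\calO_M$ and $\calO_1$ have equal generating functions. So do their duals, and by \eqref{dual} so do the duals of $\calO_M^2$ and $\calO_1^2$. Since $\calO_1^2$ is Koszul, $\calO_M^2$ is not. Thus (2) implies (3).

For the last claim we encode words by matrices, following Paterson \cite{Pat}. The modified Post correspondence problem is undecidable \cite{HU}. Its input is a finite list of pairs $(P_i,Q_i)$ of nonempty words in the digits $1,2$, where we may assume $P_1\ne Q_1$. It asks whether $P_1P_{i_1}\cdots P_{i_r}=Q_1Q_{i_1}\cdots Q_{i_r}$ for some $i_1,\dots,i_r$. Read the words as decimal numbers, and put $W=\Bbbk^3$, $v=(P_1,Q_1,1)$, $H=\{x_1=x_2\}$, and
\[
M_i(x_1,x_2,x_3)=\bigl(10^{|P_i|}x_1+P_ix_3,\ 10^{|Q_i|}x_2+Q_ix_3,\ x_3\bigr),
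\]
where $|\cdot|$ is the length. Then $M_wv\in H$ if and only if $w$ is a solution.
\end{proof}

\section{Appendix: remarks and open questions}

\subsection{Operads with zero compositions.}
Comb-freeness is not necessary for the conclusions of Theorem~\ref{main}. The comb algebra of $\calO_1$ has zero divisors, while the proof of Lemma~\ref{base} works for every $k$. The comb algebras of the permutative and the diassociative operads have zero divisors too, and our results do not decide the conjecture for these two operads.

\subsection{More than two structures.}
The first step of the proof of Theorem~\ref{two} uses that a globally generated bundle on $\PP^1$ is $0$-regular. This fails in higher dimension. We do not know whether, for Koszul $\calO$ and $k\ge3$, freeness of $\calO^k$ as a left $\calO$-module forces $\calO^k$ to be Koszul.

\subsection{Finite-dimensional envelopes.}
The enveloping algebra of Corollary~\ref{lie} is infinite-dimensional for $\mathfrak g\ne0$. Does every finite-dimensional space with two compatible Lie brackets embed into a finite-dimensional algebra with two compatible associative products? A positive answer would be an analogue of Ado's theorem, and would tie compatible brackets to the algebras studied by Odesskii and Sokolov \cite{OS}.

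\end{document}
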